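\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Gal}{\mathrm{Gal}}
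\newcommand{\pr}{\mathrm{P}}
\newcommand{\bs}{\backslash}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Pruned skeleta from torsion points]
{Pruned skeleta of modular curves\\ from torsion points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\geq 5$ be a prime. Helminck has described the pruned skeleton of an arbitrary modular curve over $\C_p$ as a graph of double cosets over a tree in the $j$-line. His proof rests on Weinstein's semistable models, and hence on the infinite Lubin--Tate tower and the local Langlands correspondence. We give a short proof of the full theorem, edge lengths included, from the power series for multiplication by $p$. At a point of the tree of irrational radius, the valuations of two torsion points determine the decomposition group. Over a disc that avoids the tree, the wild monodromy is a $p$-group and therefore creates no loops.
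\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq 5$ be a prime, let $H$ be an open subgroup of $\PSL_2(\hat\Z)$, and let $\phi_H\colon X_H\to X(1)$ be the associated map of modular curves over $\C_p$. The loops in the Berkovich space $X_H^{\an}$, together with the paths joining them, form a metric graph called the \emph{pruned skeleton}. This graph gives the toric rank of the Jacobian of $X_H$, as well as the pairing from which its semistable component groups are computed. Helminck \cite{Hel} found a group-theoretic description of it. The purpose of this paper is to give a short proof of his description.

The description starts from a star-shaped tree $\cT_{\can}\subset X(1)^{\an}$. Its center is the Gauss point, and it has one branch in each supersingular residue disc. A branch is parametrized by the valuation $h\in[0,p/(p+1)]$ of the Hasse invariant. Each point of the tree is labeled by a subgroup of $\PSL_2(\hat\Z)$. The $p$-part of the label is the group of matrices that are upper triangular modulo $p^n$, where $p^n$ is the order of the canonical subgroup at that point. The prime-to-$p$ part is everything at the center, and on a branch it records the automorphisms of the supersingular curve. Gluing the double cosets of $H$ and the labels produces a metric graph $\cT_{\can,H}$; see Definitions \ref{def:graph} and \ref{def:labels}.

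\begin{maintheorem}[Helminck]
For every open subgroup $H\subset\PSL_2(\hat\Z)$, the metric graph $\phi_H^{-1}(\cT_{\can})$ is isomorphic to $\cT_{\can,H}$, and it admits a deformation retraction onto the pruned skeleton of $X_H^{\an}$.
\end{maintheorem}

There are two things to show: that the decomposition groups along the tree are as large as the canonical subgroup allows, and that there are no loops away from the tree. For the first, we take $h$ irrational and work over the maximal unramified extension of $\Q_p$. The value group $\Z+\Z h$ is then a lattice of rank two. The valuations of two torsion points enlarge it by an index equal to the order of the expected Galois group. One commutator takes us from there to $\C_p$, and semicontinuity takes us to rational $h$. For the second, we use Hensel's lemma to find a section of order $p$ over any closed disc that avoids the tree. The wild monodromy over the disc is then a $p$-group. It follows that each component above the disc has a single boundary point, so that no loop can pass through it.

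\subsection{Connections to the literature}

The theorem, the language of monodromy labelings, the use of an auxiliary tame level and the role of the self-normalizing Borel subgroup are all due to Helminck \cite{Hel}. His is the only proof known to us, and later work such as \cite{BCD} quotes the result from there. It obtains both of the assertions above from Weinstein's semistable covering of the Lubin--Tate tower \cite{Wei}. It also uses stabilizers of CM points, the stable reduction of $X(p)$ from \cite{BW}, and the Katz--Mazur description of the fiber at $p$. We use none of these results, nor any statement from \cite{Hel}. The only integral model in this paper is the smooth model of level prime to $p$. On the other hand, Helminck's method also locates the trees that are removed by pruning, and ours does not.

Our tools have their own history. The Newton polygons in Lemma \ref{lem:torsion} are those of Katz and Lubin \cite{Kat,Lub}, see also \cite[\S3]{Buz}. Fargues \cite{Far} relates the valuations of torsion points to the Bruhat--Tits building in any height. Bounding monodromy from below by such valuations is Igusa's method \cite{Igu}. It has been applied to universal formal groups in \cite{RZ,Str}, and Wewers \cite{Wew2} works with valuations of rank two at the boundary of the Lubin--Tate disc. Lemma \ref{lem:pgroup} is a local form of Raynaud's theorem on $p$-group coverings \cite{Ray}; compare \cite[\S3]{Wew1}. We prove it by a standard patching argument. What we add is the computation at irrational radius in Proposition \ref{prop:irrational}, and the observation that Raynaud's argument applies to every disc that avoids $\cT_{\can}$.

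\subsection{Short outline of the paper}

Section \ref{sec:prelim} concerns coverings of arbitrary curves. In Sections \ref{sec:groups}--\ref{sec:tame} we define the labeling and recall the facts we need about level prime to $p$. We study multiplication by $p$ in Section \ref{sec:mult}, and apply this over the tree in Section \ref{sec:on} and away from it in Section \ref{sec:off}. The theorem is proved in Section \ref{sec:proof}.

\subsection{Notation}

\begin{itemize}
\item The valuation $v$ on $\C_p$ and on its valued extensions satisfies $v(p)=1$. We put $k=\overline{\F}_p$ and $W=W(k)\subset\C_p$.
\item Curves are smooth, proper and connected over $\C_p$. A covering is a finite morphism of curves. The completed residue field at $x\in X^{\an}$ is $\cH(x)$.
\item A finite graph in $X^{\an}$ is a finite union of segments with endpoints of type $2$. A loop is a subspace homeomorphic to a circle.
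\item A closed disc has the form $\{v(t-c)\geq r\}$ with $r\in\Q$. Its topological boundary is a single point, of type $2$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

This section contains the part of the argument that does not involve modular curves. We use the following general facts, for which we refer to \cite{Ber,BPR,ABBR}.
\begin{itemize}
\item[(B1)] If $Y\to X$ is a Galois covering with group $G$, then $X^{\an}$ is the topological quotient $Y^{\an}/G$. The stabilizer of a point $y$ of type $2$ or $3$ over $x$ is $\Gal(\cH(y)/\cH(x))$.
\item[(B2)] The inverse image of a finite graph under a covering is a finite graph. After subdividing, each edge maps homeomorphically onto an edge, and lengths are multiplied by $[\cH(y):\cH(x)]$, where $y\mapsto x$ is any interior point of the edge.
\item[(B3)] Every finite graph in $X^{\an}$ lies in a skeleton, and every skeleton contains all loops of $X^{\an}$.
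\end{itemize}
By (B1) and (B2), a segment can be lifted to a Galois covering, starting at any point over its initial point.

\subsection{Pruned skeleta}\label{sec:pruned}

To \emph{prune} a connected finite graph with at least one loop is to retract all trees that are attached to the rest of the graph at a single point. What remains is the smallest connected subgraph containing all loops. The pruned skeleton of $X^{\an}$ is obtained by pruning the minimal skeleton. If there are no loops, it is a point.

By (B3), all connected finite graphs in $X^{\an}$ that contain every loop have the same pruning. Hence \emph{any connected finite graph containing every loop of $X^{\an}$ deformation retracts onto the pruned skeleton}.

\subsection{Monodromy labelings}

Let $G$ be a finite group and $\cT$ a finite metric tree. A \emph{monodromy labeling} assigns a subgroup $D_x\subset G$ to each $x\in\cT$. We require that, for some subdivision of $\cT$, the label is constant on each open edge and is contained in the labels of the endpoints.

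\begin{definition}\label{def:graph}
For $H\subset G$, let $\cT_H$ be the quotient of $\cT\times G/H$ by the relations $(x,gH)\sim(x,dgH)$ for $d\in D_x$. Its fiber over $x$ is $D_x\bs G/H$. Over an edge of length $\ell$ with label $D$, the edge $DgH$ is given the length $\ell/|DgH/H|$.
\end{definition}

This is the construction of \cite[\S2.2]{Hel}, with the edge lengths given by the orbit formula stated there. If $G$ is profinite and $H$ is open, we apply it in a finite quotient of $G$ by a normal subgroup contained in $H$.

\begin{lemma}\label{lem:graph}
Let $Y\to X$ be a Galois covering with group $G$, let $\cT\subset X^{\an}$ be a finite tree with a labeling $D$, and let $\theta\colon\cT\to Y^{\an}$ be a continuous section such that $\theta(x)$ has stabilizer $D_x$. Then the inverse image of $\cT$ in $(Y/H)^{\an}$ is isomorphic to $\cT_H$ as a metric graph.
\end{lemma}

\begin{proof}
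Send $(x,gH)$ to the image of $g^{-1}\theta(x)$. By (B1) this gives a continuous bijection from the compact space $\cT_H$ to the inverse image, hence a homeomorphism. The local degree of $Y/H\to X$ at this point is $[D_x:D_x\cap gHg^{-1}]=|D_xgH/H|$. So the lengths agree by (B2).
\end{proof}

\subsection{Coverings of discs}

\begin{lemma}\label{lem:pgroup}
Let $\pi\colon Y\to X$ be a Galois covering, let $U\subset X^{\an}$ be an open disc containing at most one branch point, and let $\Delta\subset U$ be a closed disc with boundary point $x$. Let $V$ be a connected component of $\pi^{-1}(\Delta)$. If the stabilizer $\Gamma$ of $V$ is a $p$-group, then $V$ has only one point over $x$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is transitive on the points of $V$ over $x$. If there are several, then the stabilizer of one of them is a proper subgroup, so it lies in a normal subgroup $\Gamma'\subset\Gamma$ of index $p$.

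Shrink $U$ around $\Delta$ until the component $V'$ of $\pi^{-1}(U)$ containing $V$ contains no other component of $\pi^{-1}(\Delta)$. Its stabilizer is then $\Gamma$. The map $V'/\Gamma'\to U$ is finite of degree $p$ and has $p$ distinct points over $x$. It is therefore a trivial covering over an open neighborhood $\Omega\subset U$ of $x$.

Now view $U$ as a disc in $\PP^{1,\an}$. The open sets $\Delta\cup\Omega$ and $(\PP^{1,\an}\setminus\Delta)\cup\Omega$ cover $\PP^{1,\an}$ and meet in $\Omega$. Glue $V'/\Gamma'$ over the first to $p$ copies of the second. The result is a smooth curve, possibly disconnected, which is finite of degree $p$ over $\PP^{1,\an}$ and has at most one branch point. It is algebraic by GAGA. Since the affine line is simply connected in characteristic zero, it consists of $p$ copies of $\PP^1$. Thus $V/\Gamma'$ consists of $p$ copies of $\Delta$, although $V$ is connected.
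\end{proof}

\section{The tower of modular curves}

We now define the labeling and show that it is given by the stabilizers of a section. We then apply Lemma \ref{lem:pgroup} to the discs that avoid the tree.

\subsection{Subgroups of $\SL_2$}\label{sec:groups}

For $0\leq n\leq\infty$, let $I_n\subset\SL_2(\Z_p)$ consist of the matrices whose lower left entry is divisible by $p^n$. Thus $I_0=\SL_2(\Z_p)$, and $I_\infty$ is the upper triangular subgroup. We also write $I_n$ for the image in $\SL_2(\Z/p^m\Z)$. For $n\leq m$, the conjugates of this image are the stabilizers of the cyclic subgroups of order $p^n$ in $(\Z/p^m\Z)^2$. For $n\geq m$, it equals $I_\infty$.

\begin{lemma}\label{lem:borel}
If $g\in\SL_2(\Z/p^m\Z)$ and $gI_ng^{-1}\supset I_\infty$, then $g\in I_n$. In particular, $I_n$ is its own normalizer.
\end{lemma}

\begin{proof}
We may assume $1\leq n\leq m$. Let $(x,y)$ be the first column of $g$. The line it spans modulo $p^n$ is stable under $\mat1101$ and $\mat200{1/2}$, so $y^2\equiv 3xy\equiv0\pmod{p^n}$. One of $x,y$ is a unit, and it follows that $y\equiv 0$.
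\end{proof}

\subsection{The canonical supersingular tree}

Fix a compatible system of primitive roots of unity in $\C_p$. The curve $X(N)$ is the compactified moduli space of elliptic curves $E$ with an isomorphism $E[N]\to(\Z/N\Z)^2$ that takes the Weil pairing to the standard pairing. The group $\SL_2(\Z/N\Z)$ acts by composition, and $X(N)\to X(1)$ is Galois with group $\PSL_2(\Z/N\Z)=\SL_2(\Z/N\Z)/\{\pm1\}$. If $H$ has level dividing $N$, then $X_H=X(N)/H$.

Write $J$ for the $j$-invariant, viewed as a coordinate on $X(1)$, and $\zeta_G$ for the Gauss point. Let $\cS\subset W$ be a set of lifts of the supersingular invariants, where $0$ and $1728$, if supersingular, are lifted to $0$ and $1728$. For $j\in\cS$ put
\[
(b_j,H_j)=
\begin{cases}
\bigl(3,\langle\mat0{-1}11\rangle\bigr)& j=0,\\
\bigl(2,\langle\mat01{-1}0\rangle\bigr)& j=1728,\\
\bigl(1,\{\pm1\}\bigr)&\text{otherwise.}
\end{cases}
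\]
We view $H_j$ as a subgroup of $\SL_2(\hat\Z')$, where $\hat\Z'=\prod_{\ell\neq p}\Z_\ell$. We write $\pr$ for the projection $\SL_2(\Z_p)\times\SL_2(\hat\Z')\to\PSL_2(\hat\Z)$.

Put $h_*=p/(p+1)$. Define $n(h)$ for $0\leq h\leq h_*$ by $n(0)=\infty$, $n(h_*)=0$, and
\[
n(h)=n\quad\text{for}\quad \frac{p^{1-n}}{p+1}\leq h<\frac{p^{2-n}}{p+1}\qquad(n\geq1).
\]

\begin{definition}\label{def:labels}
Let $\zeta_j(h)$ be the point of $X(1)^{\an}$ given by the Gauss valuation with center $j$ and $v(J-j)=b_jh$, so that $\zeta_j(0)=\zeta_G$. The tree $\cT_{\can}$ consists of the points $\zeta_j(h)$ with $j\in\cS$ and $0\leq h\leq h_*$. Its labels are
\[
D_{\zeta_G}=\pr\bigl(I_\infty\times\SL_2(\hat\Z')\bigr),\qquad
D_{\zeta_j(h)}=\pr\bigl(I_{n(h)}\times H_j\bigr)\quad(h>0).
\]
The graph attached to $H$ by Definition \ref{def:graph} is denoted by $\cT_{\can,H}$.
\end{definition}

From now on we fix $m\geq1$ and $M\geq 3$ with $p\nmid M$, and put
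\[
Y=X(p^mM),\quad X=X(M),\quad G_p=\SL_2(\Z/p^m\Z),\quad G_M=\SL_2(\Z/M\Z).
\]
The group $G_p\times G_M$ acts on $Y$. The covering $\pi\colon Y\to X$ is Galois with group $G_p$ and is branched only at the cusps. Let $E$ be the universal curve over $X$. If $x\in X^{\an}$ is of type $2$ or $3$, then the stabilizer in $G_p$ of a point over $x$ is the image of the absolute Galois group of $\cH(x)$ in $\SL(E[p^m])$, identified with $G_p$ through the level structure at that point.

\subsection{Level prime to $p$}\label{sec:tame}

We use three classical facts about $X$; see \cite[Chapter IV]{DR} and \cite[\S8.2, Chapter 10, \S12.4]{KM}.

\begin{itemize}
\item[(M1)] The curve $X$ has a smooth proper model $\cX/W$ with connected special fiber, which is finite over the $J$-line $\PP^1_W$ and to which the action of $G_M$ extends. The cusps have distinct reductions, and $E$ extends to a generalized elliptic curve over $\cX$.
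\end{itemize}
Hence there is a single point $\xi\in X^{\an}$ over $\zeta_G$. Its complement is the disjoint union of the open residue discs $U_s=\{v(t)>0\}$, where $s\in\cX(k)$ and $\hat\cO_{\cX,s}=W[[t]]$. Each $U_s$ contains at most one cusp.
\begin{itemize}
\item[(M2)] If $s$ lies over the reduction of $j\in\cS$, then we can and do choose $t$ such that $J-j=t^{b_j}$.
\end{itemize}
Indeed, $\hat\cO_{\cX,s}$ is the universal deformation ring of $E_s$. If $b_j=1$, then $J-j$ is a parameter. For $j=0$ and $j=1728$, the universal deformations are $y^2=x^3+ux+1$ and $y^2=x^3+x+u$. In both cases $J-j$ is a unit times $u^{b_j}$, and units of $W[[u]]$ have $b_j$-th roots.
\begin{itemize}
\item[(M3)] Let $[p](T)=\sum_{i\geq1}a_iT^i$ be multiplication by $p$ on the formal group of $E$ over $W[[t]]$. Then $a_1=p$, and $p\mid a_i$ for $p\nmid i$. If $s$ is ordinary or a cusp, then $a_p$ is a unit. If $s$ is supersingular, then $a_i\in(p,t)$ for $i<p^2$, the coefficient $a_{p^2}$ is a unit, and $a_p$ is congruent modulo $p$ to a unit times $t$.
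\end{itemize}
The last assertion is Igusa's theorem that the Hasse invariant has simple zeros.

For supersingular $s$ and $0<h\leq h_*$, let $\eta_s(h)\in U_s$ be the Gauss valuation with center $0$ and $v(t)=h$. Put $\eta_s(0)=\xi$. By (M2), the segment $\eta_s$ lifts the branch $\zeta_j$.

\begin{lemma}\label{lem:tame}
For each $j\in\cS$ there is a point $s$ over the reduction of $j$ such that $\eta_s(h)$ has stabilizer $H_j$ in $G_M$ for all $0<h\leq h_*$.
\end{lemma}

\begin{proof}
Choose an isomorphism $\C_p\simeq\C$ that matches the $M$-th roots of unity. The complex uniformization then gives a point $z\in X(\C_p)$ over $j$ with stabilizer $H_j$. Let $s$ be its reduction. By (M2), $z$ is the only point of $U_s$ over $j$, and $\eta_s(h)$ is the only point of $U_s$ over $\zeta_j(h)$. So both have the same stabilizer as $U_s$.
\end{proof}

\subsection{Multiplication by $p$}\label{sec:mult}

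For $x\in U_s$, put $h(x)=\min\{v(a_p(x)),h_*\}$. By (M3), this is $\min\{v(t(x)),h_*\}$ if $s$ is supersingular, and $0$ otherwise. In both cases we have, at $x$,
\begin{equation}\label{eq:coeff}
v(a_i)\geq1\quad(i<p),\qquad v(a_i)\geq h(x)\quad(p\leq i<p^2).
\end{equation}

\begin{lemma}\label{lem:rescale}
Suppose that $h=h(x)$ is rational. Choose $\lambda\in\C_p$ with $v(\lambda)=(1-h)/(p-1)$, and put $F(Z)=[p](\lambda Z)/(p\lambda)$. At $x$, the coefficients of $F$ are integral and tend to zero, and $F$ reduces to
\[
Z+\alpha Z^p+\beta Z^{p^2}.
\]
Here $\alpha\neq0$ if $h<h_*$, and $\beta\neq0$ if $h=h_*$.
\end{lemma}

\begin{proof}
The coefficient of $Z^i$ has valuation $v(a_i)+(i-1)v(\lambda)-1$. Now use \eqref{eq:coeff}, the equality $(p-1)v(\lambda)=1-h$, and the inequality $(p^2-1)v(\lambda)\geq1$, which is an equality for $h=h_*$.
\end{proof}

Let $s$ be supersingular and $0<h<h_*$. At $\eta_s(h)$, every geometric point $P$ of $E[p^\infty]$ lies in the formal group, and we write $v(P)$ for $v(T(P))$.

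\begin{lemma}\label{lem:torsion}
Let $n=n(h)$. At $\eta_s(h)$, the group $E[p^\infty]$ has a Galois-stable cyclic subgroup $C$ of order $p^n$. If $m\geq n$, then $E[p^m]$ has a basis $P,Q$ such that $p^{m-n}P$ generates $C$ and
\[
v(P)=\frac{1-p^{n-1}h}{e_1},\qquad v(Q)=\frac{h}{e_2},
\]
where $e_1=(p-1)p^{2m-n-1}$ and $e_2=(p-1)p^{2m-1}$.
\end{lemma}

\begin{proof}
Put $\tau=h/(p^2-p)$ and $\rho_i=(p^{1-i}-h)/(p-1)$. Then $\rho_{i+1}=(\rho_i-h)/p$. By the definition of $n$, we have $\rho_i>\tau$ exactly for $i\leq n$, and $\rho_i>p^2\tau$ exactly for $i<n$.

By \eqref{eq:coeff}, the Newton polygon of $[p](T)-z$ is the lower convex hull of $(0,v(z))$, $(1,1)$, $(p,h)$ and $(p^2,0)$. This gives the following.
\begin{itemize}
\item[(a)] For $z=0$, there are $p-1$ roots of valuation $\rho_1$ and $p^2-p$ of valuation $\tau$.
\item[(b)] For $p^2\tau<v(z)\leq\rho_1$, there are $p$ roots of valuation $(v(z)-h)/p$.
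\item[(c)] For $0<v(z)\leq p^2\tau$, all roots have valuation $v(z)/p^2$.
\end{itemize}
The $p$-power torsion points of valuation greater than $\tau$ form a Galois-stable subgroup $C$, and $|C[p]|=p$ by (a). By (a) and (b), there are points $P_1,\dots,P_n\in C$ with $pP_1=0$, $pP_{i+1}=P_i$ and $v(P_i)=\rho_i$. By (c), the point $P_n$ is not divisible by $p$ in $C$. Hence $C=\langle P_n\rangle$.

Choose $P$ with $p^{m-n}P=P_n$, and $Q$ such that $p^{m-1}Q$ is a point of order $p$ and valuation $\tau$. These points form a basis. By (c), their valuations are $\rho_n/p^{2(m-n)}$ and $\tau/p^{2(m-1)}$.
\end{proof}

\subsection{The tower over the tree}\label{sec:on}

We keep a supersingular point $s$ fixed. The next proposition is the main computation of the paper.

\begin{proposition}\label{prop:irrational}
Let $0<h<h_*$ be irrational. Then the stabilizer in $G_p$ of a point over $\eta_s(h)$ is conjugate to $I_{n(h)}$.
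\end{proposition}

\begin{proof}
It suffices to treat $m\geq n=n(h)$, since we can then pass to quotients. Let $L=\cH(\eta_s(h))$ and $K_0=W[1/p]$, and let $K$ be the closure of $K_0(t)$ in $L$. The curve $E$ is defined over $W[[t]]\subset K$. The value groups of $K$ and $L$ are $\Z\oplus\Z h$ and $\Q\oplus\Z h$.

Let $A$ and $A^\circ$ be the images of the absolute Galois groups of $K$ and $L$ in $\GL_2(\Z/p^m\Z)$, with respect to the basis $P,Q$ of Lemma \ref{lem:torsion}. The field $L$ is the completion of the Galois extension $\overline{K}_0K$ of $K$. By Krasner's lemma, $A^\circ$ is therefore normal in $A$. The Weil pairing shows that $A^\circ\subset\SL_2$.

The group $A$ preserves $C$, so it lies in the group $\tilde I_n$ of invertible matrices with lower left entry divisible by $p^n$. A matrix in $\tilde I_n$ has $e_1$ possible first columns and $e_2$ possible second columns, so $|\tilde I_n|=e_1e_2$. On the other hand, $1-p^{n-1}h$ and $h$ form a basis of $\Z\oplus\Z h$. Hence $v(P)$ and $v(Q)$ generate a lattice that contains $\Z\oplus\Z h$ with index $e_1e_2$. The ramification index of $K(E[p^m])/K$ is thus at least $e_1e_2$, and we conclude that
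\[
A=\tilde I_n,\qquad A^\circ\subset I_n.
\]

Modulo $\Q\oplus\Z h$, the element $v(Q)$ has order $e_2$. So $Q$ has at least $e_2$ conjugates over $L$, which means that every possible second column occurs in $A^\circ$. In particular, $A^\circ$ contains a matrix $g=\mat{1/2}0c2$. For $z$ divisible by $p^n$, the matrix $u(z)=\mat10z1$ lies in $A$, and so by normality
\[
g\,u(z)\,g^{-1}u(z)^{-1}=u(3z)\in A^\circ.
\]
As $p\neq3$, the group $A^\circ$ contains all these $u(z)$. They form the stabilizer of $Q$ in $I_n$. Since $A^\circ$ is transitive on the $I_n$-orbit of $Q$, we obtain $A^\circ=I_n$.
\end{proof}

\begin{proposition}\label{prop:segment}
Let $y\colon[0,h_*]\to Y^{\an}$ be a continuous lift of $\eta_s$, and let $D(h)$ be the stabilizer of $y(h)$ in $G_p$. Then $D(h)$ is conjugate to $I_{n(h)}$ for all $h$. If $D(0)=I_\infty$, then $D(h)=I_{n(h)}$ for all $h$.
\end{proposition}

\begin{proof}
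Since $Y^{\an}$ is Hausdorff, we have
\begin{equation}\label{eq:semicont}
D(h')\subset D(h)\quad\text{for all $h'$ close enough to $h$.}
\end{equation}

Suppose that $h<h_*$. Taking an irrational $h'$ slightly larger than $h$, we see from Proposition \ref{prop:irrational} that $D(h)$ contains a conjugate of $I_{n(h)}$. It is also contained in one. For $h>0$ this follows from Lemma \ref{lem:torsion}. For $h=0$ it holds because $E$ has good ordinary reduction at $\xi$, so that the kernel of reduction on $E[p^m]$ is cyclic of order $p^m$.

Suppose that $h=h_*$. Taking $h'$ slightly smaller, we see that $D(h_*)$ contains the stabilizer of a subgroup of order $p$. Apply Lemma \ref{lem:rescale} at $\eta_s(h_*)$. By (M3), $\beta$ lies in $k^\times$, and $\alpha$ is a transcendental generator of the residue field over $k$. The polynomial $1+\alpha Z^{p-1}+\beta Z^{p^2-1}$ is linear in $\alpha$ with coprime coefficients, so it is irreducible over $k(\alpha)$. Hence $D(h_*)$ is transitive on the $p^2-1$ points of order $p$, and thus on the subgroups of order $p$. It follows that $D(h_*)=G_p=I_0$.

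For the last statement, consider the finitely many intervals on which $\min\{n(h),m\}$ is constant. On each of them $|D(h)|$ is constant, so $D(h)$ is constant by \eqref{eq:semicont}. Each interval contains its left endpoint, so \eqref{eq:semicont} also shows that $D(h)$ increases from one interval to the next. Therefore $D(h)\supset D(0)=I_\infty$, and Lemma \ref{lem:borel} gives $D(h)=I_{n(h)}$.
\end{proof}

\subsection{The tower away from the tree}\label{sec:off}

\begin{proposition}\label{prop:off}
Let $\Delta\subset X(1)^{\an}\setminus\cT_{\can}$ be a closed disc. Then every connected component $V$ of its inverse image in $Y^{\an}$ has at most one topological boundary point.
\end{proposition}

\begin{proof}
Each $U_s$ is finite over a residue disc of $X(1)^{\an}$. By Weierstrass preparation, the inverse image of $\Delta$ in $X^{\an}$ is therefore a finite disjoint union of closed discs. So $V$ is a component of $\pi^{-1}(\Delta')$ for one such disc
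\[
\Delta'=\{v(t-c)\geq r\}\subset U_s.
\]
The boundary of $V$ lies over the boundary point of $\Delta'$. By Lemma \ref{lem:pgroup}, it suffices to show that the stabilizer $\Gamma\subset G_p$ of $V$ is a $p$-group.

Let $h=h(c)$. We claim that $r>h$. If $s$ is not supersingular, then $h=0<r$. If $s$ is supersingular and $r\leq h=\min\{v(c),h_*\}$, then $\Delta'$ contains $\eta_s(r)$, which lies over $\cT_{\can}$. This proves the claim.

Choose $\lambda$ as in Lemma \ref{lem:rescale} for the point $c$, and view $F$ as a power series over $\cO(\Delta')$. On $\Delta'$ we have $v(a_i-a_i(c))\geq r$, and even $v(a_i-a_i(c))\geq r+1$ for $i<p$. Since $r+(p-1)v(\lambda)-1=r-h>0$, the coefficients of $F$ differ from their values at $c$ by functions of supremum norm less than $1$. So on all of $\Delta'$, the series $F$ reduces to one polynomial $Z+\alpha Z^p+\beta Z^{p^2}$ with \emph{constant} coefficients $\alpha,\beta\in k$, not both zero. This polynomial has a nonzero root in $k$, and its derivative is $1$. By Hensel's lemma, the root lifts to a unit $Z_0\in\cO(\Delta')$ with $F(Z_0)=0$. Then $T=\lambda Z_0$ is a section of $E$ over $\Delta'$ which has order $p$ in every fiber.

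Away from the cusps, the level structure on $V$ sends this section to a nonzero vector in $\F_p^2$. This vector is locally constant, hence constant, as $V$ remains connected when the cusps are removed. It is therefore fixed by $\Gamma$. So the image of $\Gamma$ in $\SL_2(\F_p)$ is unipotent. The kernel of $G_p\to\SL_2(\F_p)$ is a $p$-group, and hence so is $\Gamma$.
\end{proof}

\subsection{The pruned skeleton}\label{sec:proof}

\begin{theorem}\label{thm:main}
For every open subgroup $H\subset\PSL_2(\hat\Z)$, the metric graph $\phi_H^{-1}(\cT_{\can})$ is isomorphic to $\cT_{\can,H}$, and it admits a deformation retraction onto the pruned skeleton of $X_H^{\an}$.
\end{theorem}

\begin{proof}
Choose $m$ and $M$ such that the level of $H$ divides $p^mM$, and let $q\colon Y\to X_H$ be the quotient map.

\emph{The isomorphism.} By Proposition \ref{prop:segment}, some point $y_0$ over $\xi$ has stabilizer $I_\infty$ in $G_p$. For each $j\in\cS$, take $s$ as in Lemma \ref{lem:tame} and lift $\eta_s$ to a segment starting at $y_0$. These lifts form a continuous section $\theta\colon\cT_{\can}\to Y^{\an}$.

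Let $\tilde D\subset G_p\times G_M$ be the stabilizer of $\theta(\zeta_j(h))$. By Proposition \ref{prop:segment}, $\tilde D\cap G_p=I_{n(h)}$. The projection of $\tilde D$ to $G_p$ normalizes this group, so it equals it by Lemma \ref{lem:borel}. Hence $\tilde D=I_{n(h)}\times D'$, where $D'$ is the projection of $\tilde D$ to $G_M$. By (B1), $D'$ is the stabilizer of $\eta_s(h)$. This is $H_j$ if $h>0$, and $G_M$ if $h=0$. So the stabilizers of $\theta$ are the labels of Definition \ref{def:labels}, and Lemma \ref{lem:graph} gives $\phi_H^{-1}(\cT_{\can})\simeq\cT_{\can,H}$.

\emph{The graph is connected.} The $G_p$-translates of $\theta(\cT_{\can})$ all contain $\theta(\zeta_j(h_*))$ for any $j\in\cS$, so their union is connected. The $G_M$-translates of this union all contain $y_0$. Thus the inverse image of $\cT_{\can}$ in $Y^{\an}$ is connected, and so is its image $\phi_H^{-1}(\cT_{\can})$ under $q$.

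\emph{The graph contains every loop.} Let $\gamma\subset X_H^{\an}$ be a loop, and suppose that $\phi_H(\gamma)$ meets a component $U$ of $X(1)^{\an}\setminus\cT_{\can}$. Then $U$ is an open disc. The set $\phi_H(\gamma)$ is path connected and infinite, so it contains a nontrivial segment in $U$. We can therefore choose a closed disc $\Delta\subset U$ such that $\phi_H(\gamma)$ meets both the interior and the complement of $\Delta$. Then $\gamma$ meets both the interior and the complement of some component of $\phi_H^{-1}(\Delta)$.

This component has the form $q(V)$, with $V$ as in Proposition \ref{prop:off}. Since $q$ is open and closed, $q(V)$ also has at most one boundary point. Removing this point would disconnect $\gamma$, which is impossible for a circle.

Thus $\phi_H^{-1}(\cT_{\can})$ is a connected finite graph containing every loop. By Section \ref{sec:pruned}, it deformation retracts onto the pruned skeleton.
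\end{proof}

\subsection{First Betti numbers}

As an illustration we record the semistable toric rank of the Jacobian, which is the first Betti number of the pruned skeleton. For $B\subset\SL_2(\hat\Z)$, put $c(B)=|\pr(B)\bs\PSL_2(\hat\Z)/H|$.

\begin{corollary}
The first Betti number of the pruned skeleton of $X_H^{\an}$ is
\[
1-c\bigl(I_\infty\times\SL_2(\hat\Z')\bigr)+\sum_{j\in\cS}\bigl(c(I_\infty\times H_j)-c(I_0\times H_j)\bigr).
\]
\end{corollary}

\begin{proof}
At level $p^mM$, a branch without $\zeta_G$ consists of an open interval with label $I_\infty\times H_j$, finitely many half-open intervals with constant labels, and an endpoint with label $I_0\times H_j$. Over a half-open interval there are as many vertices as edges. The formula follows by computing the Euler characteristic of $\cT_{\can,H}$.
\end{proof}

For $X_0(p^n)$ with $n\geq1$, the group $I_\infty$ has $2n$ orbits on $\PP^1(\Z/p^n\Z)$. The formula then gives $(|\cS|-1)(2n-1)$, in agreement with \cite{Hel}.

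\end{document}
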